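\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tb}{\widetilde{\beta}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Good real perturbations, cut along the diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
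Breva Ribes and Gim\'enez Conejero proved that if a corank one germ $(\CC^n,0)\to(\CC^p,0)$, $n<p$, has a good real perturbation, then its multiple point spaces of positive dimension have Milnor number at most one. We give a short proof, which consists of cutting the multiple point spaces along their diagonals and applying the classical Smith inequality. The argument also gives a lower bound for the homology lost by an arbitrary real stable perturbation.
\end{abstract}

\maketitle

\section{Introduction}

This note is about how much of the vanishing homology of a complex map germ can be seen over the real numbers. We work with $\Ascr$-finite germs and their stable perturbations, and refer to \cite{MN} for the general theory.

A real stable perturbation is \emph{good} when its image has all the non-zero Betti numbers of the complex image (Definition~\ref{def:good}). In corank one, those Betti numbers are governed by the multiple point spaces $D^k(f)$, which are isolated complete intersection singularities (ICIS). The central result of Breva Ribes and Gim\'enez Conejero, \cite[Theorem 4.14]{BG}, says that a good real perturbation leaves very little room for these singularities.

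\begin{maintheorem}
Let $f:(\CC^n,0)\to(\CC^p,0)$, $n<p$, be an $\Ascr$-finite germ of corank one with a good real perturbation. Then $\mu\big(D^k(f)\big)\leq 1$ whenever $\dim D^k(f)>0$.
\end{maintheorem}

Our purpose is to give a simpler proof of this theorem. The paper \cite{BG} also deals with a conjecture of Cooper and Mond \cite{CoM} on the homotopy type of the real image. That is a separate result, which is neither used nor reproved here.

Plane curve singularities have good real perturbations by the work of A'Campo \cite{AC} and Guse\u{\i}n-Zade \cite{GZ}. So do corank one germs $(\CC^n,0)\to(\CC^{n+1},0)$ of $\Ascr_e$-codimension one, by Cooper, Mond and Wik Atique \cite{CMW}. In general they are rare, as the classification of Marar and Mond for surfaces in three-space shows \cite{MM96}. The model for the theorem is a remark of Mond \cite[Remark 2-4]{Mo}: if the real Milnor fiber of an ICIS of positive dimension carries all the vanishing homology, then $\mu\leq1$.

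Mond's remark does not apply directly, because the image of a map only detects the \emph{alternating} homology of its multiple point spaces. The proof in \cite{BG} deals with this by developing a Smith theory for alternating chains. It continues with a character formula, a study of the orbits of real connected components, and separate arguments for even and odd dimensions. It also relies on the non-vanishing of the alternating homology of singular multiple point spaces and on the classification of ICIS with Milnor number one.

We need none of these steps. Let $D$ be the $k$-th multiple point space of a stable perturbation, of dimension $d$, and let $W\subset D$ be the union of its diagonals. We show that
\[
k!\,\dim H^{\Alt}_d(D)=\dim\tH_d(D)+\dim\tH_{d-1}(W).
\]
For the real parts the same formula holds with $\leq$, because the real diagonals separate $D\cap\RR^{n-1+k}$ into $k!$ congruent pieces. The right-hand side involves only ordinary homology, and the Smith inequality bounds each of its two terms. Hence a real perturbation that attains the alternating homology of $D$ attains \emph{all} the homology of $D$, and Mond's remark applies after all.

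The ingredients are classical. The vanishing of alternating chains on the diagonals is found in the work of Goryunov \cite{Go} and Houston \cite{Ho99}. The induction in Lemma~\ref{lem:walls} is deletion--restriction from the theory of arrangements \cite{OT}; compare Damon's count of bounding cycles for nonlinear arrangements \cite{Da}. The plan of comparing the real and complex spectral sequences of the image is taken from \cite{BG}, where the real chambers also appear, as a tool to count components. What we add is the reduction to the pair $(D,W)$ and the resulting inequality, Proposition~\ref{prop:ineq}.

\subsection{Structure of the article}
Section~\ref{sec:prelim} fixes the notation and states the three results that we quote: the Smith inequality, the image-computing spectral sequence, and the description of the multiple point spaces as Milnor fibers. The proof is in Section~\ref{sec:proof}. Section~\ref{sec:other} draws some further consequences and Section~\ref{sec:example} works out an example.

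\section{Preliminaries}\label{sec:prelim}

Homology has rational coefficients unless we say otherwise. All our spaces are compact and subanalytic, so they can be triangulated compatibly with the finite group actions and the subspaces that occur. We write
\[
P(A)=\sum_i\beta_i(A)\,t^i,\qquad \tP(A)=\sum_{i\geq-1}\tb_i(A)\,t^i
\]
for the Poincar\'e polynomial and its reduced version. Inequalities between such expressions are understood to hold \emph{for every real $t\geq1$}. Reduced homology is that of the augmented chain complex, so $\tP(\varnothing)=t^{-1}$. With this convention, the reduced Mayer--Vietoris sequence and the reduced sequence of a pair are exact even when some of the spaces are empty.

\subsection{The case of ICIS}

We call $A$ \emph{$e$-spherical} if its reduced homology over every field vanishes outside degree $e$. The dimension of $\tH_e(A)$ is then independent of the field, since it is determined by the Euler characteristic. The empty set is $(-1)$-spherical. By Hamm's theorem \cite{Ha}, the Milnor fiber of an $e$-dimensional ICIS is $e$-spherical, with $\tb_e=\mu$.

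For $A\subset\CC^N$ invariant under complex conjugation, put
\[
A^\RR=A\cap\RR^N,\qquad \delta(A)=\tP(A)-\tP(A^\RR).
\]
The Smith inequality \cite[Theorem 4.4]{Fl}, applied to conjugation, states that
\[
\sum_i\beta_i(A^\RR;\mathbb{F}_2)\leq\sum_i\beta_i(A;\mathbb{F}_2).
\]
We use it in the following form. Part (ii) is a version of Mond's remark.

\begin{lemma}\label{lem:smith}
Let $A$ be $e$-spherical and invariant under conjugation, with $\dim A^\RR\leq e$. Then $\delta(A)\geq0$. If $\delta(A)$ vanishes at $t=2$, then
\begin{enumerate}[(i)]
\item $A^\RR$ and $A$ have the same Betti numbers;
\item $\beta_e(A)\leq1$, provided that $e>0$ and $A^\RR$ is an $e$-manifold, possibly with boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\tb_e(A)$. We have $\sum_i\tb_i(A^\RR)\leq m$. If $A^\RR\neq\varnothing$, this follows from the Smith inequality, as rational Betti numbers are bounded by those over $\mathbb{F}_2$. If $A^\RR=\varnothing$, conjugation acts freely, so $\chi(A)=1+(-1)^em$ is even and $m\geq1$. Therefore
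\[
\tP(A^\RR)=\sum_{i\leq e}\tb_i(A^\RR)\,t^i\leq m\,t^e=\tP(A).
\]
Equality at $t=2$ forces $\tb_i(A^\RR)=0$ for $i<e$ and $\tb_e(A^\RR)=m$, which is (i). In the situation of (ii), $A^\RR$ is thus a connected $e$-manifold, so $m=\beta_e(A^\RR)\leq1$.
\end{proof}

\subsection{Multiple points and the spectral sequence of the image}

For a finite map $g$ defined on $X$, let $D^k(g)\subset X^k$ be the closure of the set of $k$-tuples of distinct points with the same image. In particular, $D^1(g)=X$. The symmetric group $\Sigma_k$ acts on $D^k(g)$. We denote by $H^\Alt_*$ the image in homology of the projector
\[
\Alt=\frac1{k!}\sum_{\sigma\in\Sigma_k}\operatorname{sgn}(\sigma)\,\sigma,
\]
and by $P^\Alt$ and $\chi^\Alt$ its Poincar\'e polynomial and Euler characteristic. Over $\QQ$, it makes no difference whether $\Alt$ is applied to chains or to homology.

\begin{theorem}[Goryunov--Mond \cite{GM}; see {\cite[Theorem 5.4]{Ho07}}]\label{thm:icss}
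If $g:X\to Y$ is a finite surjective analytic map of compact subanalytic sets, there is a homology spectral sequence
\[
E^1_{k-1,q}=H_q^\Alt\big(D^k(g)\big)\ \Longrightarrow\ H_{q+k-1}(Y).
\]
\end{theorem}

\subsection{Complex deformations}

From now on, $f:(\CC^n,0)\to(\CC^p,0)$ is $\Ascr$-finite of corank one, $n<p$, and $f_s$ is a stable perturbation. In suitable coordinates
\[
f_s(x,y)=\big(x,h_s(x,y)\big),\qquad x\in\CC^{n-1},\ y\in\CC.
\]
As usual, we fix a small closed ball $B$ about $0\in\CC^p$, take $s$ much smaller than its radius, and restrict $f_s$ to the contractible set $U=f_s^{-1}(B)$. Put
\[
Y=f_s(U),\qquad D_k=D^k(f_s),\qquad d_k=p-k(p-n).
\]
Points with the same image have the same $x$, so we regard $D_k$ as a subset of $\CC^{n-1}\times\CC^k$, with coordinates $(x,y_1,\dots,y_k)$. The germ $D^k(f)$ is defined in the same space by the divided differences of $h_0$ with respect to $y$.

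A \emph{flat} is an intersection of hyperplanes $\{y_i=y_j\}$, the whole space included. The flats are exactly the fixed spaces of the permutations. The following is the theorem of Marar and Mond \cite[Theorem 2.14 and Corollary 2.15]{MM89}; see also \cite{GM} and \cite[Chapter 9]{MN}.

\begin{theorem}\label{thm:mm}
Let $k\geq2$. If $d_k<0$ or $D^k(f)=\varnothing$, then $D^k(f)$ is at most a point and $D_k=\varnothing$. Otherwise, for every flat $L$ of codimension $c$:
\begin{enumerate}[(i)]
\item if $c\leq d_k$, then $D^k(f)\cap L$ is an ICIS of dimension $d_k-c$, possibly smooth, and $D_k\cap L$ is its Milnor fiber;
\item if $c>d_k$, then $D_k\cap L=\varnothing$.
\end{enumerate}
\end{theorem}

We let $K$ be the finite set of those $k\geq2$ with $D_k\neq\varnothing$, and we put
\[
W_k=D_k\cap\bigcup_{i<j}\{y_i=y_j\}.
\]

\subsection{Real deformations}

Suppose now that $f$ and the stable map $f_s$ are the complexifications of a real germ and of a real perturbation $f_s^\RR$. The coordinates above can be chosen real, and $U^\RR$ is contractible. We write $Y_\RR=f_s(U^\RR)$ for the real image, which may be smaller than $Y\cap\RR^p$.

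For $k\in K$ and a flat $L$ of codimension $c\leq d_k$, the set $D_k^\RR\cap L$ is the real part of a Milnor fiber. It is therefore empty or a compact manifold of dimension $d_k-c$, possibly with boundary. In particular $W_k^\RR$ is nowhere dense in $D_k^\RR$, and $D^k(f_s^\RR)=D_k^\RR$.

\begin{definition}[{\cite{Mo,BG}}]\label{def:good}
The perturbation $f_s^\RR$ is \emph{good} if $\beta_i(Y_\RR)=\beta_i(Y)$ for every $i$ such that $\beta_i(Y)\neq0$. A complex germ \emph{has a good real perturbation} if some $\Ascr$-equivalent real germ has one.
\end{definition}

The numbers $\mu\big(D^k(f)\big)$ and $\beta_i(Y)$ are $\Ascr$-invariants, so it is enough to consider real $f$. Nor do we lose anything by asking that the complexification of $f_s^\RR$ be stable. This holds for generic real parameters in a versal unfolding, and a small change of a real stable map does not affect the topology of its image.

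\section{Topology of multiple point spaces}\label{sec:proof}

We first show that unions of diagonals behave like Milnor fibers.

\begin{lemma}\label{lem:walls}
Let $k\in K$, let $L$ be a flat of codimension $c\leq d_k$, and put $e=d_k-c$. If $H_1,\dots,H_r$, $r\geq1$, are distinct flats of codimension one in $L$, then $D_k\cap(H_1\cup\dots\cup H_r)$ is $(e-1)$-spherical. In particular, $W_k$ is $(d_k-1)$-spherical.
\end{lemma}

\begin{proof}
We use induction on $r$, for all $L$ at once. By Theorem~\ref{thm:mm}, the set is empty if $e=0$, and it is a Milnor fiber of dimension $e-1$ if $e>0$ and $r=1$. In the remaining cases, put
\[
A=D_k\cap(H_1\cup\dots\cup H_{r-1}),\qquad A'=D_k\cap H_r.
\]
By induction, $A$ and $A'$ are $(e-1)$-spherical. Also by induction, $A\cap A'$ is $(e-2)$-spherical, because it is cut out by the flats $H_i\cap H_r$, $i<r$, which have codimension one in $H_r$. The Mayer--Vietoris sequence
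\[
\tH_j(A)\oplus\tH_j(A')\to\tH_j(A\cup A')\to\tH_{j-1}(A\cap A'),
\]
taken over any field, shows that $A\cup A'$ is $(e-1)$-spherical.
\end{proof}

The next lemma replaces alternating homology by ordinary homology.

\begin{lemma}\label{lem:alt}
For $k\in K$, the space $H_*^\Alt(D_k)$ is concentrated in degree $d_k$, and
\begin{align}
k!\,P^\Alt(D_k)&=\tP(D_k)+t\,\tP(W_k),\label{eq:complex}\\
k!\,P^\Alt(D_k^\RR)&\leq\tP(D_k^\RR)+t\,\tP(W_k^\RR).\label{eq:real}
\end{align}
\end{lemma}

\begin{proof}
Let $(Z,Z')$ be either $(D_k,W_k)$ or $(D_k^\RR,W_k^\RR)$. Take a $\Sigma_k$-invariant triangulation of $Z$ in which each $Z\cap\{y_i=y_j\}$ is a subcomplex. A simplex of $Z'$ is fixed pointwise by a transposition, so it is killed by $\Alt$. Hence
\[
H_*^\Alt(Z)=H_*^\Alt(Z,Z').
\]
The other simplices are permuted freely: a permutation that preserves one of them fixes its barycenter, whose coordinates $y_i$ are distinct. Each orbit contributes $k!$ to the dimension of $C_*(Z,Z')$ and one to that of its alternating part, so $\chi(Z,Z')=k!\,\chi^\Alt(Z)$.

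In the complex case, $D_k$ is $d_k$-spherical and $W_k$ is $(d_k-1)$-spherical. By the sequence of the pair, $H_*(D_k,W_k)$ is concentrated in degree $d_k$, where its dimension is $\tb_{d_k}(D_k)+\tb_{d_k-1}(W_k)$. Its alternating part is then concentrated in that degree too, and the equality of Euler characteristics gives \eqref{eq:complex}.

In the real case, a simplex not in $Z'$ has its interior in exactly one of the $k!$ chambers $y_{\sigma(1)}<\dots<y_{\sigma(k)}$. Each of its faces either has its interior in the same chamber or lies in $Z'$. Thus $C_*(Z,Z')$ is a direct sum of $k!$ subcomplexes, which $\Sigma_k$ permutes simply transitively, and $\Alt$ maps any one of them isomorphically onto the alternating part. It follows that
\begin{equation}\label{eq:chambers}
k!\,P^\Alt(D_k^\RR)=P(D_k^\RR,W_k^\RR).
\end{equation}
The sequence of the pair now gives \eqref{eq:real}.
\end{proof}

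\begin{proposition}\label{prop:ineq}
For any real stable perturbation of $f$,
\[
P(Y)-P(Y_\RR)\ \geq\ \sum_{k\in K}\frac{t^{k-1}}{k!}\Big(\delta(D_k)+t\,\delta(W_k)\Big),
\]
and every $\delta(D_k)$ and $\delta(W_k)$ is non-negative.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:icss} to $f_s$. By Lemma~\ref{lem:alt}, the only entries that can be non-zero are $E^1_{0,0}=\QQ$ and $E^1_{k-1,d_k}$ for $k\in K$. The first survives because $Y\neq\varnothing$. No differential joins two of the others, since the $r$-th differential raises the second index by $r-1$, whereas $d_{k-r}\geq d_k+r$. For $f_s^\RR$ we only use that $E^\infty$ is a subquotient of $E^1$. We obtain
\[
P(Y)=1+\sum_{k\in K}t^{k-1}P^\Alt(D_k),\qquad
P(Y_\RR)\leq1+\sum_{k\in K}t^{k-1}P^\Alt(D_k^\RR).
\]
Subtracting and using \eqref{eq:complex} and \eqref{eq:real} gives the inequality. The last assertion is Lemma~\ref{lem:smith}, applied to $D_k$ with $e=d_k$ and to $W_k$ with $e=d_k-1$.
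\end{proof}

\begin{theorem}\label{main}
If $f$ has a good real perturbation and $\dim D^k(f)>0$, then $\mu\big(D^k(f)\big)\leq1$.
\end{theorem}

\begin{proof}
The germ $D^1(f)$ is smooth, so let $k\geq2$. By Theorem~\ref{thm:mm}, $k\in K$ and $d_k>0$. A good perturbation has $\beta_i(Y_\RR)\geq\beta_i(Y)$ for all $i$, so the left-hand side in Proposition~\ref{prop:ineq} is at most zero. Every term on the right must then vanish, and in particular $\delta(D_k)$ vanishes at $t=2$. Lemma~\ref{lem:smith}(ii) gives $\mu\big(D^k(f)\big)=\beta_{d_k}(D_k)\leq1$.
\end{proof}

\begin{remark}
The condition on the dimension cannot be dropped. The curve $y\mapsto(y^2,y^{2m+1})$ has $\mu(D^2)=2m-1$, and $y\mapsto\big(y^2,\,y\prod_{j=1}^m(y^2-js)\big)$ is a good real perturbation of it for $s>0$.
\end{remark}

\section{Other real deformations}\label{sec:other}

The proof of Theorem~\ref{main} also shows that $\delta(W_k)$ vanishes, and this extends the conclusion to every flat. Part (i) below is the case of \cite[Corollary 3.7]{BG} for our germs. The last assertion of (ii) is the fact behind \cite[Proposition 6.4]{BG}, which says that good real perturbations are $M$-perturbations.

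\begin{corollary}
Suppose that $f_s^\RR$ is good.
\begin{enumerate}[(i)]
\item The images $Y_\RR$ and $Y$ have the same Betti numbers in all degrees.
\item Let $k\in K$ and let $L$ be a flat of codimension $c\leq d_k$. Then $D_k^\RR\cap L$ and $D_k\cap L$ have the same Betti numbers. If $c<d_k$, then $\mu\big(D^k(f)\cap L\big)\leq1$. If $c=d_k$, all the points of $D_k\cap L$ are real.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\beta_i(Y_\RR)\geq\beta_i(Y)$ for all $i$, while $P(Y_\RR)\leq P(Y)$ by Proposition~\ref{prop:ineq}. This proves (i).

For (ii), set $t=2$. Let $W_L$ be the union of the sets $D_k\cap H$, where $H$ runs over the flats of codimension one in $L$. We show by induction on $c$ that $\delta(D_k\cap L)=\delta(W_L)=0$, the second equality being omitted for the smallest flat. Lemma~\ref{lem:smith} then gives (ii). The case $c=0$ was seen in the proof of Theorem~\ref{main}.

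Assume the claim for $L$, where $c<d_k$, and let $H$ be a flat of codimension one in $L$. If $H$ is the only one, then it is the smallest flat and $W_L=D_k\cap H$, so we are done. Otherwise write $W_L=A\cup A'$ as in Lemma~\ref{lem:walls}, with $A'=D_k\cap H$. Then $A\cap A'=W_H$. The Mayer--Vietoris sequence gives
\[
\tP(W_L)=\tP(A)+\tP(A')+t\,\tP(W_H),
\]
and the same formula with $\leq$ for the real parts. Hence
\[
0=\delta(W_L)\geq\delta(A)+\delta(D_k\cap H)+t\,\delta(W_H).
\]
The three terms on the right are non-negative by Lemmas~\ref{lem:smith} and~\ref{lem:walls}, so they vanish.
\end{proof}

Proposition~\ref{prop:ineq} also applies to perturbations that are not good. We state the result for $p=n+1$, where $\beta_n(Y)$ is the image Milnor number $\mu_I(f)$.

\begin{corollary}
If $p=n+1$, every real stable perturbation of $f$ satisfies
\[
\mu_I(f)-\beta_n(Y_\RR)\ \geq\sum_{k\in K,\ k\leq n}\frac1{k!}\left\lfloor\frac{\mu\big(D^k(f)\big)}{2}\right\rfloor .
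\]
\end{corollary}

\begin{proof}
Here $d_k+k-1=n$. In Proposition~\ref{prop:ineq}, discard the terms $\delta(W_k)$ and the term with $k=n+1$, divide by $t^n$, and let $t\to\infty$. The coefficient of $1/k!$ tends to $\mu\big(D^k(f)\big)-\beta_{d_k}(D_k^\RR)$. Since $D_k^\RR$ is a manifold of dimension $d_k>0$, the Smith inequality gives
\[
2\beta_{d_k}(D_k^\RR)\leq\beta_0(D_k^\RR)+\beta_{d_k}(D_k^\RR)\leq1+\mu\big(D^k(f)\big),
\]
and the bound follows.
\end{proof}

\section{A germ from $\CC^3$ to $\CC^4$}\label{sec:example}

We illustrate Lemma~\ref{lem:alt} with the perturbation of the germ $Q_2$ found in \cite[Section 7]{BG},
\[
f_s(x_1,x_2,y)=(x_1,\ x_2,\ x_1y+x_2y^2,\ y^3+x_2^2y-sy),\qquad s>0.
\]
In this case $K=\{2,3\}$ and
\begin{align*}
D_2&=\{x_1+x_2(y_1+y_2)=0,\ \ y_1^2+y_1y_2+y_2^2+x_2^2=s\},\\
D_3&=\{x_1=x_2=y_1+y_2+y_3=0,\ \ y_1^2+y_1y_2+y_2^2=s\}.
\end{align*}
Up to homotopy, $D_2$ is a $2$-sphere, $W_2$ and $D_3$ are circles, and $W_3$ consists of six points. By \eqref{eq:complex},
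\[
P^\Alt(D_2)=\frac{t^2+t\cdot t}{2}=t^2,\qquad P^\Alt(D_3)=\frac{t+5t}{6}=t.
\]
On the real side, the diagonals cut the sphere $D_2^\RR$ into two discs and the circle $D_3^\RR$ into six arcs. Formula \eqref{eq:chambers} therefore gives the same two polynomials. Both spectral sequences degenerate and $P(Y_\RR)=P(Y)=1+2t^3$, so the perturbation is good.

\begin{thebibliography}{CMW}

\bibitem[AC]{AC} N. A'Campo, \emph{Le groupe de monodromie du d\'eploiement des singularit\'es isol\'ees de courbes planes I}, Math. Ann. 213 (1975), 1--32.

\bibitem[BG]{BG} I. Breva Ribes and R. Gim\'enez Conejero, \emph{Good real images of complex maps}, arXiv:2411.05701 (2024).

\bibitem[CoM]{CoM} T. Cooper and D. Mond, \emph{Complex monodromy and changing real pictures}, J. London Math. Soc. (2) 57 (1998), 599--608.

\bibitem[CMW]{CMW} T. Cooper, D. Mond and R. Wik Atique, \emph{Vanishing topology of codimension 1 multi-germs over $\RR$ and $\CC$}, Compositio Math. 131 (2002), 121--160.

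\bibitem[Da]{Da} J. Damon, \emph{On the number of bounding cycles for nonlinear arrangements}, in Arrangements---Tokyo 1998, Adv. Stud. Pure Math. 27, 2000.

\bibitem[Fl]{Fl} E. E. Floyd, \emph{On periodic maps and the Euler characteristics of associated spaces}, Trans. Amer. Math. Soc. 72 (1952), 138--147.

\bibitem[Go]{Go} V. Goryunov, \emph{Semi-simplicial resolutions and homology of images and discriminants of mappings}, Proc. London Math. Soc. (3) 70 (1995), 363--385.

\bibitem[GM]{GM} V. Goryunov and D. Mond, \emph{Vanishing cohomology of singularities of mappings}, Compositio Math. 89 (1993), 45--80.

\bibitem[GZ]{GZ} S. M. Guse\u{\i}n-Zade, \emph{Dynkin diagrams for singularities of functions of two variables}, Funct. Anal. Appl. 8 (1974), 295--300.

\bibitem[Ha]{Ha} H. Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. 191 (1971), 235--252.

\bibitem[Ho99]{Ho99} K. Houston, \emph{An introduction to the image computing spectral sequence}, in Singularity Theory (Liverpool, 1996), London Math. Soc. Lecture Note Ser. 263, 1999.

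\bibitem[Ho07]{Ho07} K. Houston, \emph{A general image computing spectral sequence}, in Singularity Theory, World Scientific, 2007.

\bibitem[MM89]{MM89} W. L. Marar and D. Mond, \emph{Multiple point schemes for corank 1 maps}, J. London Math. Soc. (2) 39 (1989), 553--567.

\bibitem[MM96]{MM96} W. L. Marar and D. Mond, \emph{Real map-germs with good perturbations}, Topology 35 (1996), 157--165.

\bibitem[Mo]{Mo} D. Mond, \emph{How good are real pictures?}, in Algebraic Geometry and Singularities (La R\'abida, 1991), Progr. Math. 134, Birkh\"auser, 1996, 259--276.

\bibitem[MN]{MN} D. Mond and J. J. Nu\~no-Ballesteros, \emph{Singularities of Mappings}, Grundlehren Math. Wiss. 357, Springer, 2020.

\bibitem[OT]{OT} P. Orlik and H. Terao, \emph{Arrangements of Hyperplanes}, Grundlehren Math. Wiss. 300, Springer, 1992.

\end{thebibliography}

\end{document}
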